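\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Lem}[Def]{Lemma}
\theoremstyle{definition}
\newtheorem{Exp}[Def]{Example}
\newtheorem{Rem}[Def]{Remark}
\numberwithin{equation}{section}

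\title{String topology of classifying spaces and Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a compact connected Lie group $G$, the cohomology of the free loop space of $BG$ is a Batalin--Vilkovisky algebra. We prove the conjecture of Chataur and Menichi that duality identifies this algebra with the Hochschild cohomology of the chains on $G$. We also prove the companion conjecture of Menichi for the cochains on $BG$. When $H^*(BG)$ is polynomial, we deduce the isomorphism of Gerstenhaber algebras with $HH^*(H_*(G))$ conjectured by Kuribayashi and Menichi. At the prime $2$ we give a necessary and sufficient condition for the two to be isomorphic as Batalin--Vilkovisky algebras.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a compact connected Lie group of dimension $d$, let $X=BG$, and let $LX$ be the free loop space of $X$. Three Batalin--Vilkovisky (BV) algebras have been attached to these data:
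\be
\bH^*(LX):=H^{*+d}(LX),\qquad HH^*(S_*G),\qquad HH^*(S^*X).
\ee
The first is the string topology algebra of Chataur and Menichi \cite{CM}. Its product $\odot$ is defined by integrating along the fibres of loop concatenation, and its operator $\Delta$ comes from rotating loops. The other two are the Hochschild cohomologies of the singular chains on $G$ and of the singular cochains on $X$. They act on $H^*(LX)$ through the isomorphisms
\be\label{eq:classical}
HH^*(S_*G,S^*G)\;\cong\; H^*(LX)\;\cong\; HH_*(S^*X)
\ee
of Burghelea--Fiedorowicz and Goodwillie \cite{BF,Goo} and of Jones \cite{Jon}, under which Connes' operator becomes $\Delta$. Acting on the Gysin class of the constant loops gives linear isomorphisms from the two Hochschild cohomologies to $\bH^*(LX)$. The BV operators on the Hochschild side are obtained by transport along them \cite[Theorem 54]{CM}, \cite[Theorem 52]{Men2}.

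It is conjectured in these papers that the two linear isomorphisms are isomorphisms of BV algebras, which amounts to saying that they are multiplicative. Even the existence of an isomorphism of Gerstenhaber algebras is left as a conjecture in \cite{KM}. We prove these conjectures, for the following class of groups and coefficients.

\begin{Def}\label{Def:adm}
A pair $(G,k)$ is \emph{admissible of dimension $d$} in either of the following cases.
\begin{itemize}
\item[(L)] $G$ is a compact Lie group of dimension $d$, not necessarily connected, $k$ is a commutative ring, and conjugation preserves a $k$-orientation of the Lie algebra $\fg$.
\item[(F)] $k$ is a field, and $G$ is a connected topological group such that $H_*(G;k)$ is finite-dimensional with top degree $d$.
\end{itemize}
\end{Def}

Compact connected Lie groups satisfy (L) for every $k$. Case (F) includes connected finite loop spaces and connected $p$-compact groups.

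\begin{Thm}\label{Thm:chains}
Let $(G,k)$ be admissible. The product $\odot$ has a unit $\omega\in H^d(LX)$, and $\Delta\omega=0$. In case (L), $\omega$ is the Gysin class of the constant loops. The map
\be
D:HH^*(S_*G)\longrightarrow \bH^*(LX),\qquad f\mapsto f\cdot\omega,
\ee
is an isomorphism of BV algebras, and in particular of Gerstenhaber algebras. Moreover, $f\cdot a=D(f)\odot a$ for every $a\in H^*(LX)$.
\end{Thm}

\begin{Thm}\label{Thm:cochains}
In case (F), the map
\be
D':HH^*(S^*X)\longrightarrow \bH^*(LX),\qquad f\mapsto f\cap\omega,
\ee
is an isomorphism of BV algebras, and $f\cap a=D'(f)\odot a$ for every $a\in H^*(LX)$.
\end{Thm}

\begin{Rem}
These theorems concern the BV structure. We do not compare the operations of higher genus in \cite{CM} with operations on Hochschild complexes.
\end{Rem}

We then turn to the case where $H^*(X;k)$ is a polynomial ring. Kuribayashi and Menichi \cite{KM} showed that $\bH^*(LX)$ and $HH^*(H_*(G))$ are then isomorphic as algebras. They showed that the two are isomorphic as BV algebras in characteristic different from $2$, and in characteristic $2$ when the operation $\Sq_1(y)=\Sq^{|y|-1}y$ vanishes. They also found that this fails for $SO(3)$ and $G_2$ over $\F_2$, and conjectured that the Gerstenhaber algebras always agree.

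\begin{Thm}\label{Thm:poly}
In case (F), assume that $H^*(X;k)=k[y_1,\dots,y_N]$ with $N\geq1$.
\begin{enumerate}
\item The Gerstenhaber algebras $\bH^*(LX)$ and $HH^*(H_*(G))$ are isomorphic.
\item Let $k=\F_2$. Put $x_i=\Delta y_i$ and $M_{ij}=\partial(\Sq_1y_i)/\partial y_j$. Then
\be\label{eq:det}
\omega=\det\big(M+\mathrm{diag}(x_1,\dots,x_N)\big),
\ee
where the determinant is formed with the cup product of $H^*(LX)$.
\item Let $k=\F_2$. The BV algebras $\bH^*(LX)$ and $HH^*(H_*(G))$ are isomorphic if and only if the determinant \eqref{eq:det} lies in the image of $\Delta$.
\end{enumerate}
\end{Thm}

\begin{Rem}
The condition in (3) fails for $SO(n)$ with $n\geq3$, $\Spin(7)$, $\Spin(8)$, $\Spin(9)$, $G_2$ and $F_4$. It holds for the product of any of these groups with a circle (Corollary \ref{Cor:examples}). So the vanishing of $\Sq_1$ is not necessary.
\end{Rem}

\subsection{String products as compositions of kernels}

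A loop can be cut into two paths with the same endpoints. A class in $H^*(LX)$ is therefore an integral kernel $a(\eta_1,\eta_2)$ on the fibres of the path fibration $X^I\to X\times X$. These fibres are copies of $G$ and satisfy Poincar\'e duality, so kernels are the same as endomorphisms of the fibrewise cochains. The string product becomes the composition
\be
(a\odot b)(\eta_1,\eta_3)=\pm\int_{\eta_2}a(\eta_1,\eta_2)\,b(\eta_2,\eta_3).
\ee
Both Hochschild cohomologies are equal to this endomorphism algebra, and their actions on $H^*(LX)$ are given by acting on the first variable of a kernel. Since the actions are identified, and not only the rings, the resulting isomorphisms are the duality maps. This is what brings in the BV operator.

The description of convolution algebras as Ext algebras is a standard device of geometric representation theory \cite{CG}, and the relation between kernels, centers and loop spaces is developed in \cite{BFN}. The closest earlier work is that of Gruher and Westerland \cite{GW}, who identify the rings obtained from their string topology (pro)spectra of $BG$ with the two Hochschild cohomology rings. The circle action is not part of their comparison. Grodal and Lahtinen \cite{GL} construct the string product by fibrewise duality, compare it with that of \cite{CM} and show that it is unital. Our Proposition \ref{Prop:kernel} is close in spirit to their construction. Units were found earlier over $\F_2$ in \cite{HL}, and for polynomial cohomology in \cite{KM}. The Gerstenhaber algebras $HH^*(S_*G)$ and $HH^*(S^*X)$ were compared with each other in \cite{FMT}, and the analogue of Theorem \ref{Thm:chains} for closed manifolds is the subject of \cite{Mal}.

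\subsection{Organization and conventions}

\subsubsection*{Organization}

\begin{itemize}
\item In Section \ref{sec:kernels}, we express the string product through kernels and study its unit.
\item In Section \ref{sec:HH}, we identify the two Hochschild actions and prove Theorems \ref{Thm:chains} and \ref{Thm:cochains}.
\item In Section \ref{sec:poly}, we prove Theorem \ref{Thm:poly}. The main step is a version of Moser's argument for volume forms, with $A_\infty$-automorphisms in place of flows.
\end{itemize}

\subsubsection*{Conventions}

Coefficients are in $k$, gradings are cohomological, and the Koszul sign rule is applied to all morphisms. For a class $a\in H^*(LX)$, the symbol $|a|$ denotes the unshifted degree. Topological groups are well-pointed and have the homotopy type of CW complexes.

The overall sign of a BV operator varies in the literature. It does not affect the isomorphism class, since the algebra automorphism $f\mapsto(-1)^{|f|}f$ takes $\Delta$ to $-\Delta$. We transport Connes' operator without an extra sign.

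We write $\Loc(Y)$ for the symmetric monoidal $\infty$-category of local systems of complexes of $k$-modules on a space $Y$. A class in $H^n(Y;\mathcal F)$ is a morphism $k\to\mathcal F$ of degree $n$.

\section{The string product and integral kernels}\label{sec:kernels}

Throughout this section $(G,k)$ is admissible of dimension $d$.

\subsection{Integration along the fibre}

Fix an orientation $\tau:H^d(G)\to k$. In case (L) it is evaluation on a bi-invariant fundamental class, and in case (F) it is any isomorphism. In both cases $\tau$ is invariant under left and right translations. The complex $S^*G$ is perfect, and the pairing $\tau(a\cup b)$ identifies it with a shift of its dual. In case (L) this is Poincar\'e duality. In case (F) it holds because a finite-dimensional connected Hopf algebra is a Poincar\'e duality algebra.

Let $p:E\to B$ be a fibration whose fibres are identified with $G$ up to translation. The fibrewise cochains $p_*k\in\Loc(B)$ have no cohomology above degree $d$. Truncation followed by $\tau$ therefore defines a morphism of degree $-d$,
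\be
{\textstyle\int}:p_*k\longrightarrow k .
\ee
It is compatible with base change. On cohomology it induces integration along the fibre $p^!:H^*(E)\to H^{*-d}(B)$, which satisfies $p^!(p^*u\cup v)=(-1)^{d|u|}u\cup p^!v$. This is the sign convention of \cite{KM}.

Let $c:LX\times_XLX\to LX$ be concatenation. Its homotopy fibres are identified with $G$ by recording the first loop. The string product of \cite{CM}, with the signs of \cite[Section 2]{KM}, is
\be\label{eq:string}
a\odot b=(-1)^{d(|a|-d)}\,c^!\big(\pr_1^*a\cup\pr_2^*b\big).
\ee
We take this formula as the definition for all admissible pairs.

\subsection{Kernels}

Put $Y=X\times X$ and let $P=X^I\to Y$ be the path fibration. Write $P^{[n]}$ for its $n$-fold fibre product over $Y$. Let $\CQ\in\Loc(Y)$ be the fibrewise chains of $P$, and let $\CP=\CQ^\vee$ be the fibrewise cochains. Both are dualizable, and $\CP$ is a commutative algebra, whose multiplication we call $\mu$. Since the stalks are perfect, $\CP^{\otimes n}$ is the local system of fibrewise cochains of $P^{[n]}$.

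The map
\be
\ell:P^{[2]}\longrightarrow LX,\qquad(\eta_1,\eta_2)\mapsto\eta_1\bar\eta_2,
\ee
is a homotopy equivalence, where the bar denotes reversal. We use it to identify
\be\label{eq:kernels}
H^*(LX)=H^*(Y;\CP\otimes\CP).
\ee
We orient a fibre of $P$ by choosing a point $\eta_1$ in it and using the equivalence $\eta_2\mapsto\eta_1\bar\eta_2$ with $\Omega X\simeq G$. By the invariance of $\tau$, the choice of $\eta_1$ does not matter. This gives $\int:\CP\to k$. The pairing $\int\mu:\CP\otimes\CP\to k$ is perfect, because it is perfect on stalks.

\begin{Def}
The \emph{operator with kernel} $a\in H^*(LX)$ is the endomorphism
\be
\kappa(a)=\big(1\otimes{\textstyle\int}\mu\big)\circ(a\otimes1):\CP\longrightarrow\CP^{\otimes3}\longrightarrow\CP,
\ee
of degree $|a|-d$.
\end{Def}

As the pairing is perfect, $\kappa:\bH^*(LX)\to\End^*(\CP)$ is a linear isomorphism.

\begin{Lem}\label{Lem:identities}
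For $a,b\in H^*(LX)$ and $\phi\in\End^*(\CP)$, we have
\begin{align}
c^!\big(\pr_1^*a\cup\pr_2^*b\big)&=(\kappa(a)\otimes1)\,b,\label{eq:id1}\\
\kappa\big((\phi\otimes1)\,b\big)&=(-1)^{d|\phi|}\,\phi\circ\kappa(b).\label{eq:id2}
\end{align}
\end{Lem}

\begin{proof}
The map
\be
P^{[3]}\longrightarrow LX\times_XLX,\qquad(\eta_1,\eta_2,\eta_3)\mapsto(\eta_1\bar\eta_2,\ \eta_2\bar\eta_3),
\ee
is a homotopy equivalence, since it is induced by a homotopy equivalence from the figure eight to the theta graph. Under this map and $\ell$, the maps $\pr_1$, $\pr_2$ and $c$ become the projections $p_{12},p_{23},p_{13}:P^{[3]}\to P^{[2]}$. For $c$ one uses the homotopy that cancels $\bar\eta_2\eta_2$.

The fibration $p_{13}$ is a base change of $P\to Y$. Its orientation by the first loop $\eta_1\bar\eta_2$ is the one chosen above. Hence $c^!$ is induced by $1\otimes\int\otimes1$. Also $p_{12}^*a\cup p_{23}^*b=(1\otimes\mu\otimes1)(a\otimes b)$. The left side of \eqref{eq:id1} is therefore
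\be
\big(1\otimes{\textstyle\int}\mu\otimes1\big)(a\otimes b)=\big(1\otimes{\textstyle\int}\mu\otimes1\big)\circ(a\otimes1\otimes1)\circ b=(\kappa(a)\otimes1)\,b .
\ee
The left side of \eqref{eq:id2} is $(1\otimes\int\mu)\circ(\phi\otimes1\otimes1)\circ(b\otimes1)$. Moving $\phi$ past $\int\mu$, which has degree $-d$, gives the right side.
\end{proof}

\begin{Prop}\label{Prop:kernel}
The product $\odot$ is associative and has the unit $\omega=\kappa^{-1}(\id)$. The map
\be
\Theta:\End^*(\CP)\longrightarrow\bH^*(LX),\qquad\phi\mapsto(\phi\otimes1)\,\omega,
\ee
is an isomorphism of algebras, and $(\phi\otimes1)\,b=\Theta(\phi)\odot b$ for all $b\in H^*(LX)$.
\end{Prop}

\begin{proof}
Apply \eqref{eq:id2} with $\phi=\kappa(a)$ and use \eqref{eq:id1}. The sign in \eqref{eq:id2} cancels the sign in \eqref{eq:string}, and we obtain
\be
\kappa(a\odot b)=\kappa(a)\circ\kappa(b).
\ee
Since $\kappa$ is bijective, the first assertion follows. By \eqref{eq:id2} we have $\kappa(\Theta(\phi))=(-1)^{d|\phi|}\phi$, so $\Theta$ is an isomorphism of algebras. Finally, $\kappa$ sends both $(\phi\otimes1)b$ and $\Theta(\phi)\odot b$ to $(-1)^{d|\phi|}\phi\circ\kappa(b)$.
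\end{proof}

\subsection{The unit and the circle action}\label{subsec:unit}

We recall the cyclic model of $LX$. Let $K=G\times G$ act on $G$ by $(g,h)x=gxh^{-1}$. Then $P\to Y$ is equivalent to the Borel construction $G_{hK}\to BK$. The two-sided bar construction $B_\bullet(G,G,G)\to G$ is a free resolution of this $K$-space. Let $K$ act on a second copy of $G$ from the right by $x(g,h)=h^{-1}xg$; inversion identifies this with the previous action. The cyclic bar construction is
\be\label{eq:cyc}
\Gamma_\bullet=G\times_KB_\bullet(G,G,G),\qquad\Gamma_n=G^{n+1}.
\ee
Thus $|\Gamma|\simeq(G\times G)_{hK}\simeq P^{[2]}$, and we number the paths so that $\eta_1$ comes from the bar resolution.

Under $G\simeq\Omega X$, a point of $\Gamma_n$ is a loop divided into $n+1$ based arcs. The circle-equivariant equivalence $|\Gamma|\to LX$ of \cite{BF,Goo} joins the arcs and forgets the division. In \eqref{eq:cyc}, the augmentation of the bar resolution joins all arcs but one into $\eta_1$, and $\ell$ adds the remaining arc $\bar\eta_2$. So this equivalence is identified with $\ell$.

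In case (L), we model $P\to Y$ by the bundle of closed manifolds $G_{hK}\to BK$. The constant loops correspond to the fibrewise diagonal $\delta:P\to P^{[2]}$, which has codimension $d$. Its normal bundle is the bundle over $P\simeq X$ associated with the adjoint representation. The Thom class gives a Gysin map $\delta_!:\CP\to\CP\otimes\CP$. We normalize it by requiring the Thom class to have integral $1$ over the fibres of the first projection.

\begin{Lem}\label{Lem:thom}
In case (L), $\omega=\delta_!(1)$.
\end{Lem}

\begin{proof}
The composite $(1\otimes\int)\circ\delta_!$ is a $\CP$-linear endomorphism of $\CP$ of degree $0$. It is therefore multiplication by an element of $H^0(P)=k$, and this element is $1$ by our normalization. Multiplication by $u=\delta_!(1)$ on $\CP\otimes\CP$ equals $\delta_!\circ\delta^*$. If $p_2:P^{[2]}\to P$ is the second projection, then
\be
\kappa(u)=\big(1\otimes{\textstyle\int}\big)\circ(u\cup-)\circ p_2^*=\big(1\otimes{\textstyle\int}\big)\circ\delta_!\circ\delta^*\circ p_2^*=\id .\qedhere
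\ee
\end{proof}

\begin{Lem}\label{Lem:closed}
For every admissible pair, $\Delta\omega=0$.
\end{Lem}

\begin{proof}
In case (L), let $\Gamma^\circ_n\subseteq\Gamma_n$ be given by $g_0g_1\cdots g_n\neq e$. The cyclic structure maps change this product only by conjugation, so $|\Gamma^\circ|$ is invariant under the circle. It corresponds to the complement of the fibrewise diagonal. By Lemma \ref{Lem:thom}, $\omega$ is the image of the Thom class in $H^d(|\Gamma|,|\Gamma^\circ|)$. The operator $\Delta$ is natural for pairs, and $H^{d-1}(|\Gamma|,|\Gamma^\circ|)=0$ by the Thom isomorphism. Hence $\Delta\omega=0$.

In case (F), it is proved in \cite{KM} that $(\bH^*(LX),\odot,\Delta)$ is a possibly non-unital BV algebra. Evaluating the seven-term BV identity on $(\omega,\omega,\omega)$ gives $\Delta\omega=3\Delta\omega-3\Delta\omega=0$.
\end{proof}

\section{Hochschild cohomology}\label{sec:HH}

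\subsection{Duality classes}

Let $A$ be a dg algebra whose underlying complex is semifree over $k$. Then $HH^*(A)=\Ext^*_{A^e}(A,A)$ is graded commutative, and its cup product is the Yoneda product. It acts on $HH_*(A)=H(A\otimes^L_{A^e}A)$ by the cap product, which is the action on one tensor factor. Either factor may be used. The cup product action on $HH^*(A,A^\vee)$ is the dual action. Both modules carry Connes' operator $B$.

The following result is due to Ginzburg \cite{Gin} and Menichi \cite{Men1}. It is a consequence of the Cartan identity expressing the action of $[f,g]$ through $B$ and the actions of $f$ and $g$.

\begin{Prop}\label{Prop:cartan}
Let $m$ be a homogeneous element of $HH_*(A)$ or of $HH^*(A,A^\vee)$. Assume that $Bm=0$ and that $f\mapsto f\cdot m$ is an isomorphism from $HH^*(A)$ onto this module. Define $\Delta_m$ by
\be
(\Delta_mf)\cdot m=B(f\cdot m).
\ee
Then $\Delta_m$ is a BV operator on $HH^*(A)$, and its bracket is the Gerstenhaber bracket, up to the conventional overall sign.
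\end{Prop}

The BV algebras in Theorems \ref{Thm:chains} and \ref{Thm:cochains} are the ones defined by $m=\omega$.

\subsection{Chains on the group}

Let $A=S_*G$. The shuffle map and inversion in the second factor give a quasi-isomorphism of dg algebras $A^e\to S_*K$. Local systems on $BK$ are the same as dg modules over $S_*K$, so
\be\label{eq:locbimod}
\Loc(Y)\simeq D(A^e).
\ee
This equivalence takes the fibrewise chains of $U_{hK}\to BK$ to $S_*U$, for any $K$-space $U$. In particular it takes $\CQ$ to the diagonal bimodule, and $HH^*(A)=\End^*(\CQ)$ as algebras.

\begin{Lem}\label{Lem:chainaction}
Under \eqref{eq:classical} and \eqref{eq:kernels}, a class $f\in HH^*(A)=\End^*(\CQ)$ acts on $H^*(LX)$ as $f^t\otimes1$, where $f^t\in\End^*(\CP)$ is the transpose of $f$.
\end{Lem}

\begin{proof}
Under \eqref{eq:locbimod}, the chains of $Y$ with coefficients in a local system are its homotopy $K$-coinvariants. If $\mathcal N\in\Loc(Y)$ corresponds to the bimodule $N$, we obtain an equivalence
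\be\label{eq:coinv}
S_*(Y;\mathcal N\otimes\CQ)\simeq A\otimes^L_{A^e}N,
\ee
natural in $\mathcal N$. Here the right $A^e$-module $A$ is the chain complex of the right $K$-space $G$ of Section \ref{subsec:unit}. When $N$ is the chain complex of a $K$-space, \eqref{eq:coinv} is the Eilenberg--Zilber map.

Take $\mathcal N=\CQ$ and resolve $N=A$ by the bar construction. Then \eqref{eq:coinv} is the Eilenberg--Zilber map from the Hochschild complex of $A$ to the chains of the cyclic bar construction \eqref{eq:cyc}. The first isomorphism in \eqref{eq:classical} is, by definition, dual to this map followed by $|\Gamma|\to LX$, and the latter map is $\ell$. By the naturality of \eqref{eq:coinv}, the cap product with $f$ corresponds to $f\otimes1$ on $S_*(Y;\CQ\otimes\CQ)$. The dual of this complex is $S^*(Y;\CP\otimes\CP)$, on which the dual action is $f^t\otimes1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:chains}]
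The assertions about $\omega$ are Proposition \ref{Prop:kernel} and Lemmas \ref{Lem:thom} and \ref{Lem:closed}.

Since $\CQ$ is dualizable, transposition is a graded anti-isomorphism $\End^*(\CQ)\to\End^*(\CP)$. Its source is graded commutative, so it is an isomorphism of algebras. By Lemma \ref{Lem:chainaction}, $D(f)=\Theta(f^t)$. Proposition \ref{Prop:kernel} now shows that $D$ is an isomorphism of algebras and that $f\cdot a=D(f)\odot a$.

As $B$ corresponds to $\Delta$ and $\Delta\omega=0$, Proposition \ref{Prop:cartan} applies with $m=\omega$. The equation defining $\Delta_\omega$ reads $D\circ\Delta_\omega=\Delta\circ D$. Thus $D$ is an isomorphism of BV algebras, and it carries the Gerstenhaber bracket to the string bracket.
\end{proof}

\begin{Rem}
The choice of $\omega$ matters. Any invertible class $m\in\bH^0(LX)$ gives a linear isomorphism $f\mapsto f\cdot m=D(f)\odot m$, but this map is multiplicative only for $m=\omega$.
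\end{Rem}

\subsection{Cochains on the classifying space}

Assume that we are in case (F). Then $X$ is simply connected and has homology of finite type. Regard $C=S^*X$ as an $E_\infty$-algebra. We have $S^*Y\simeq C\otimes C$, and $C$-bimodules are the same as $C\otimes C$-modules. The isomorphism of Jones is induced by the map of $E_\infty$-algebras
\be\label{eq:jones}
C\otimes^L_{C\otimes C}C\longrightarrow S^*(LX)
\ee
attached to the homotopy pullback $LX\simeq P\times_YP$. See \cite{Jon}, and \cite{Ung} for the role of the $E_\infty$-structure.

\begin{Lem}\label{Lem:cochainaction}
There is an isomorphism of algebras $HH^*(C)\cong\End^*(\CP)$ under which the cap product with $f$ on $HH_*(C)\cong H^*(LX)$ becomes $f\otimes1$.
\end{Lem}

\begin{proof}
Consider the lax symmetric monoidal functor $S^*(Y;-)$ from $\Loc(Y)$ to $C\otimes C$-modules. It is fully faithful and symmetric monoidal on the thick subcategory generated by $k$. Indeed, both properties hold for $k$, and both pass to shifts, cones and retracts.

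The local system $\CP$ lies in this subcategory. It has finitely many nonzero cohomology sheaves, and they are constant of finite rank because $Y$ is simply connected. Its image is $S^*P\simeq C$, with $C\otimes C$ acting by multiplication. Full faithfulness gives $\End^*(\CP)\cong HH^*(C)$.

The monoidal structure map for the pair $(\CP,\CP)$ is \eqref{eq:jones}. It is natural in endomorphisms of the first factor, which is the assertion about the cap product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:cochains}]
By Lemma \ref{Lem:cochainaction}, the map $D'$ is identified with $\Theta$. Proposition \ref{Prop:kernel} gives the multiplicative statements. Proposition \ref{Prop:cartan} and Lemma \ref{Lem:closed} give the compatibility with the BV operators, as in the previous proof.
\end{proof}

\section{Polynomial cohomology}\label{sec:poly}

In this section we are in case (F), and $H^*(X)=R=k[y_1,\dots,y_N]$ with $N\geq1$.

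\subsection{Formality and the Gerstenhaber structure}

The following lemma goes back to Munkholm \cite{Mun}; see also \cite[Section 6]{KM}.

\begin{Lem}\label{Lem:formal}
The dg algebras $S^*X$ and $S_*G$ are formal, and $H_*(G)$ is an exterior algebra on generators $\xi_i$ of degree $1-|y_i|$.
\end{Lem}

\begin{proof}
Each $k[y_i]$ is a free associative algebra, so it maps to $C=S^*X$. The multiplication $C^{\otimes N}\to C$ is a map of $E_1$-algebras. The composite $R=\bigotimes_ik[y_i]\to C$ is a quasi-isomorphism.

Since $X$ is simply connected and of finite type, $S_*G$ is quasi-isomorphic to $R\End_C(k)$, up to passing to the opposite algebra. This in turn is quasi-isomorphic to $\bigotimes_iR\End_{k[y_i]}(k)\simeq\bigotimes_ik[\xi_i]/(\xi_i^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:poly}(1)]
The Gerstenhaber algebra $HH^*(A)$ is invariant under quasi-isomorphisms of $A$ \cite{FMT}. By Theorem \ref{Thm:chains} and Lemma \ref{Lem:formal}, we get
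\be
\bH^*(LX)\cong HH^*(S_*G)\cong HH^*(H_*(G)).\qedhere
\ee
\end{proof}

\subsection{The unit at the prime 2}

From now on $k=\F_2$. We recall the following facts from \cite[Section 3]{KM}. The operator $\Delta$ is a derivation of the cup product. The ring $H^*(LX)$ is a free $R$-module on the square-free monomials $x_I=\prod_{i\in I}x_i$, where $x_i=\Delta y_i$, and these monomials restrict to a basis of $H^*(G)$. The multiplication is determined by
\be\label{eq:squares}
x_i^2=\Delta(\Sq_1y_i)=\sum_jM_{ij}x_j .
\ee
Moreover, cup product with $x_i$ is a derivation of $\odot$ \cite[Theorem 2.2(2)]{KM}.

Let $s:X\to LX$ be the inclusion of the constant loops. Since $s^*\Delta=0$, the map $s^*:H^*(LX)\to R$ is the $R$-algebra map sending each $x_i$ to $0$.

\begin{proof}[Proof of Theorem \ref{Thm:poly}(2)]
Let $t:H^*(LX)\to R$ be integration along the fibre of the evaluation map. It is $R$-linear. For degree reasons it takes the coefficient of $x_1\cdots x_N$. The pairing $t(a\cup b)$ is perfect over $R$, since modulo $(y_1,\dots,y_N)$ it is the Poincar\'e duality pairing of $G$.

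Suppose that $a\in H^*(LX)$ satisfies
\be\label{eq:integral}
t(a)=1,\qquad x_i\cup a=0\quad\text{for all }i.
\ee
Then $t(a\cup b)=s^*b$ for all $b$. So at most one class satisfies \eqref{eq:integral}.

The class $\omega$ satisfies \eqref{eq:integral}. Indeed $t(\omega)=\kappa(\omega)(1)=1$, and a derivation of $\odot$ kills the unit.

The determinant in \eqref{eq:det} also satisfies \eqref{eq:integral}. It equals $\sum_Ix_I\det(M_{ij})_{i,j\notin I}$, so its top coefficient is $1$. Equation \eqref{eq:squares} says that the matrix $M+\mathrm{diag}(x_1,\dots,x_N)$ annihilates the column vector $(x_j)$. By Cramer's rule, its determinant annihilates every $x_j$.
\end{proof}

\begin{Exp}
For $G=SO(3)$ we have $R=\F_2[w_2,w_3]$, with $\Sq_1w_2=w_3$ and $\Sq_1w_3=w_2w_3$. Writing $x_i=\Delta w_i$, we find
\be
\omega=\det\begin{pmatrix}x_2&1\\ w_3&x_3+w_2\end{pmatrix}=x_2x_3+w_2x_2+w_3 .
\ee
\end{Exp}

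\subsection{Normalizing a volume element}

By the Hochschild--Kostant--Rosenberg theorem,
\be
HH^*(R)=\CT:=R\otimes\Lambda(\partial_1,\dots,\partial_N),\qquad HH_*(R)=\Omega:=R\otimes\Lambda(dy_1,\dots,dy_N).
\ee
The cap product is the contraction $\iota$, and $B$ is the de Rham differential $d_{dR}$. The total degrees are $|\partial_i|=1-|y_i|$ and $|dy_i|=|y_i|-1$. We write $\Omega^j$ for the $j$-forms and put $\vol=dy_1\cdots dy_N$, which has total degree $d$.

\begin{Def}
A \emph{volume element} is a closed element $\nu\in\Omega$ of total degree $d$ whose component in $\Omega^N$ is $\vol$.
\end{Def}

For a volume element $\nu$, the map $f\mapsto\iota_f\nu$ is bijective, so Proposition \ref{Prop:cartan} gives a BV algebra $(\CT,\Delta_\nu)$. The operator $\Delta_\vol$ is the usual divergence. The BV algebra $HH^*(H_*(G))$ of the Frobenius algebra $H_*(G)=\Lambda(\xi_1,\dots,\xi_N)$ is $R\otimes\Lambda(\xi_1,\dots,\xi_N)$ with the operator $\sum_i\partial^2/\partial y_i\partial\xi_i$ \cite[Section 12]{KM}. Thus
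\be\label{eq:standard}
HH^*(H_*(G))\cong(\CT,\Delta_\vol).
\ee
We will move an exact volume element to $\vol$. Polyvector fields cannot be exponentiated in characteristic $2$, so we first construct the automorphisms that we need.

\begin{Lem}\label{Lem:integrate}
Let $\pi=f\,\partial_I\in\CT$ have total degree $1$, where $f$ is a monomial and $r=|I|\geq2$. There is a strictly unital $A_\infty$-automorphism $\phi$ of $R$ such that $\phi_1=\id$, $\phi_j=0$ for $1<j<r$, and $\phi_r$ represents $\pi$.
\end{Lem}

\begin{proof}
Give $R$ its $\Z^N$-grading by exponents, which we call the weight. Every weight occurring in $\CT$ has all its coordinates at least $-1$. The degree condition on $\pi$ says that
\be
|f|=\sum_{i\in I}|y_i|-(r-1)<\sum_{i\in I}|y_i| .
\ee
So some $y_i$ with $i\in I$ does not divide $f$. The weight $w$ of $\pi$ then has $i$-th coordinate $-1$.

Let $b$ be the differential on normalized Hochschild cochains, and let $\psi_1$ be a cocycle of weight $w$ representing $\pi$. For $m\geq2$ we construct a cochain $\psi_m$ of arity $m(r-1)+1$ and weight $mw$ such that
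\be\label{eq:MC}
b\psi_m=\sum_{0<j<m}\psi_j\smile\psi_{m-j}.
\ee
If the earlier equations hold, the right side is a cocycle, because each triple product occurs twice in its differential. Its weight has $i$-th coordinate $-m\leq-2$. Hence its class in $\CT$ vanishes, and $\psi_m$ exists.

Put $\phi_1=\id$ and $\phi_{m(r-1)+1}=\psi_m$, and let the other components be zero. The weights ensure that $\phi_n$ has degree $1-n$. The equations \eqref{eq:MC} and $b\psi_1=0$ are exactly the equations for an $A_\infty$-morphism $R\to R$. It is invertible because $\phi_1=\id$.
\end{proof}

\begin{Prop}\label{Prop:moser}
If a volume element $\nu$ is exact, then $(\CT,\Delta_\nu)\cong(\CT,\Delta_\vol)$ as BV algebras.
\end{Prop}

\begin{proof}
An $A_\infty$-automorphism $\phi$ of $R$ is represented by a zigzag of quasi-isomorphisms of dg algebras. It therefore induces automorphisms $\phi_*$ of $\CT$ and of $\Omega$ that are compatible with the product, the contraction and $d_{dR}$. On Hochschild chains, $\phi_*$ is the sum over all ways of dividing a cyclic word into consecutive blocks and applying $\phi$ to each block.

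Let $\phi$ be as in Lemma \ref{Lem:integrate}. Then $\phi_*-\id$ lowers the length of a chain by at least $r-1$. The part lowering it by exactly $r-1$ consists of the terms with a single nontrivial block, of size $r$. This part is the Lie derivative along $\phi_r$, which acts on homology as $d_{dR}\iota_\pi+\iota_\pi d_{dR}$ by the Cartan homotopy formula \cite{Tsy}. It follows that for every volume element $\nu$,
\be\label{eq:move}
\phi_*\nu\equiv\nu+d_{dR}\iota_\pi\vol\pmod{\textstyle\bigoplus_{j\leq N-r}\Omega^j}.
\ee
In particular $\phi_*\nu$ is a volume element. It is exact if $\nu$ is, and $\phi_*$ is an isomorphism $(\CT,\Delta_\nu)\to(\CT,\Delta_{\phi_*\nu})$.

Now let $\nu\neq\vol$ be exact. Let $\nu'\in\Omega^{N-r+1}$ be the nonzero component of $\nu-\vol$ of highest form degree, so that $r\geq2$. The differential $d_{dR}$ is homogeneous for the form degree, so $\nu'=d_{dR}\beta$ for some $\beta\in\Omega^{N-r}$ of total degree $d+1$. Write $\beta=\iota_\pi\vol$, where $\pi$ is an $r$-vector field of total degree $1$.

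Apply in turn the automorphisms that Lemma \ref{Lem:integrate} attaches to the monomials of $\pi$. By \eqref{eq:move}, the result is an exact volume element that agrees with $\vol$ in all form degrees greater than $N-r$. After at most $N$ such steps we reach $\vol$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:poly}(3)]
By Lemma \ref{Lem:formal} and the isomorphism of Jones, we may identify $HH^*(S^*X)$ with $\CT$ and $(H^*(LX),\Delta)$ with $(\Omega,d_{dR})$, compatibly with the cap products. Let $\nu\in\Omega$ correspond to $\omega$. It is closed and has total degree $d$.

By Theorem \ref{Thm:cochains}, $\vol=\iota_f\nu$ for some $f\in\CT$. Comparing components in $\Omega^N$ shows that $\nu$ is a volume element. The same theorem gives $\bH^*(LX)\cong(\CT,\Delta_\nu)$.

If $\omega$ lies in the image of $\Delta$, then $\nu$ is exact. Proposition \ref{Prop:moser} and \eqref{eq:standard} then give an isomorphism of BV algebras $\bH^*(LX)\cong HH^*(H_*(G))$.

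Conversely, $\Delta_\vol(y_1\partial_1)=1$. So the unit lies in the image of the BV operator in any BV algebra isomorphic to $(\CT,\Delta_\vol)$. By part (2), the unit of $\bH^*(LX)$ is the determinant \eqref{eq:det}.
\end{proof}

\subsection{Examples}

\begin{Cor}\label{Cor:examples}
Let $G$ be a nontrivial compact connected Lie group such that $H^*(BG;\F_2)$ is polynomial.
\begin{enumerate}
\item Suppose that some elementary abelian $2$-subgroup of $G$ has finite centralizer. Then $\bH^*(LBG;\F_2)$ and $HH^*(H_*(G;\F_2))$ are not isomorphic as BV algebras. This applies to $SO(n)$ for $n\geq3$, and to $\Spin(7)$, $\Spin(8)$, $\Spin(9)$, $G_2$ and $F_4$.
\item For the group $G\times S^1$, the two BV algebras are isomorphic.
\end{enumerate}
\end{Cor}

\begin{proof}
(1) By Lemma \ref{Lem:thom}, $s^*\omega$ is the top Stiefel--Whitney class of the adjoint representation. Let $E$ be an elementary abelian $2$-subgroup with $\fg^E=0$. The restriction of this class to $BE$ is a product of nonzero linear forms, so $s^*\omega\neq0$. Since $s^*\Delta=0$, the class $\omega$ is not in the image of $\Delta$, and Theorem \ref{Thm:poly}(3) applies.

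The listed groups have polynomial cohomology by Borel's calculations \cite{Bor}. For $SO(n)$, take the diagonal subgroup. It acts on $\fg$ by the products of two distinct coordinate characters, and these are nontrivial for $n\geq3$.

Next, let $E_0\cong(\Z/2)^3\subset G_2$ be the subgroup that acts on the octonions $\mathbb O$ by sign changes, through eight distinct characters. It has no nonzero invariants in $\Lambda^2\mathbb O=\mathfrak{spin}_8$. This settles the groups $G_2\subset\Spin(7)\subset\Spin(8)$. In $\Spin(9)$ and $F_4$, the centralizer of the center $Z$ of $\Spin(8)$ has Lie algebra $\mathfrak{spin}_8$, so we may take $E=E_0\times Z$.

(2) Let $y$ generate $H^2(BS^1;\F_2)$. Then $\Sq_1y=0$, so \eqref{eq:det} gives $\omega_{G\times S^1}=\omega_G\cup\Delta y$. Since $\Delta\omega_G=0$, this class equals $\Delta(\omega_G\cup y)$, and Theorem \ref{Thm:poly}(3) applies.
\end{proof}

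\end{document}
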